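\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Neg}{\operatorname{Neg}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Canonical nefness beyond K\"ahler fibers]{Deformation invariance of
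canonical nefness beyond K\"ahler fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f\colon X\to\Delta$ be a smooth proper morphism, one of whose fibers
lies in Fujiki's class $\mathcal C$ and has nef canonical bundle. We prove
that the canonical bundle is nef on every fiber which is a locally
projective, semismall or crepant resolution of a compact K\"ahler space with
rational singularities. The dimension is arbitrary, and neither the total
space nor any fiber has to be K\"ahler. We also show that non-nefness
persists when $X$ is smooth and the special fiber is a K\"ahler rational
homology manifold with canonical singularities.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Let $f\colon X\to\Delta$ be a smooth proper holomorphic map onto the unit
disc, with connected fibers $X_t$ of dimension $n$. Can a fiber with nef
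canonical bundle and a fiber with non-nef canonical bundle occur in the same
family? For K\"ahler fibers, the question was posed in a local form.

\medskip
\noindent\emph{Problem} (Campana--Peternell \cite[Problem~3.14]{CP99}).
\emph{In a family of compact K\"ahler manifolds, does non-nefness of
$K_{X_0}$ pass to all nearby fibers?}
\medskip

Li--Liu--Rao \cite[Theorem~1.2]{LLR26} proved that nefness of $K_{X_t}$ is
independent of $t$ when $f$ is a K\"ahler morphism. However, a smooth limit
of projective manifolds need not be K\"ahler \cite{Hir62}. A conjecture of
Li--Rao--Wang \cite[\S1.2]{LRW25} predicts that one nef canonical bundle
forces all the others to be semiample whenever the fibers lie in Fujiki's
class $\mathcal C$, that is, are bimeromorphic to compact K\"ahler
manifolds. We prove this for the following fibers.

\begin{definition}[Tame space]\label{def:tame}
Let $M$ be a compact complex manifold or, more generally, a normal compact
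complex space with canonical singularities. We call $M$ \emph{tame} if there
is a bimeromorphic morphism $\pi\colon M\to Z_0$ onto a compact K\"ahler
space with rational singularities such that each point of $Z_0$ has a
neighborhood over which one of the following holds:
\begin{enumerate}
\item[(P)] $\pi$ is projective;
\item[(S)] $\pi$ is semismall, i.e.\ $2\dim V-\dim\pi(V)\le\dim M$ for
every subvariety $V$;
\item[(N)] $K_M$ has nonnegative degree on all curves contracted by $\pi$.
\end{enumerate}
\end{definition}

Compact K\"ahler manifolds are tame, and so are Hironaka's non-K\"ahler
twisted blow-ups of projective manifolds. Every crepant resolution of a
compact K\"ahler space with canonical singularities is tame, whether or not
it is locally projective. The same holds for every resolution with fibers of
dimension at most one of a compact K\"ahler space with rational
singularities.

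\begin{theorem}\label{thm:main}
Let $f\colon X\to\Delta$ be a smooth proper morphism. Suppose that some
fiber $X_{t_*}$ lies in class $\mathcal C$ and has nef canonical bundle.
Then $K_{X_t}$ is nef, and even semiample, for every tame fiber $X_t$. In
particular, if all fibers are tame, then
\begin{equation}\label{eq:nef-locus}
 \{t\in\Delta:K_{X_t}\text{ is nef}\}\quad\text{is either }
 \varnothing\text{ or }\Delta.
\end{equation}
\end{theorem}

The first assertion has hypotheses on two fibers only. If $X_{t_*}$ is of
general type, tameness of $X_t$ is also necessary for the conclusion
(Remark~\ref{rem:necessary}). In the following situation it is automatic.

\begin{corollary}\label{cor:factor}
Suppose that a smooth proper morphism $f$ factors as $X\to Z\to\Delta$,
where $Z\to\Delta$ is a proper map of complex spaces with K\"ahler fibers.
If $X_s\to Z_s$ is finite for one $s\in\Delta$, then every fiber of $f$ is
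tame, and \eqref{eq:nef-locus} holds.
\end{corollary}

The theorem of Li--Liu--Rao is contained in the case $Z=X$. The corollary
also applies when $X$ carries an $f$-semiample line bundle that is ample on
a single fiber.

For projective families the invariance of nefness goes back to Wi\'sniewski
\cite{Wi91,Wi09}; see also Andreatta--Peternell \cite{AP97}. Li--Rao--Wang
\cite{LRW25} treated adjoint bundles and K\"ahler families of threefolds.
Without a K\"ahler form on the total space, openness of nefness at a
K\"ahler fiber was proved by L.~Wang \cite{Wan26} in dimension four and by
Chen--Rao--Wang \cite[Theorem~1.3]{CRW26} in all dimensions. These results
concern smooth K\"ahler fibers. Our local theorem relaxes both smoothness
and the K\"ahler condition, and Theorem~\ref{thm:main} is deduced from it.

\begin{theorem}\label{thm:local}
Let $f\colon X\to\Delta$ be a proper surjective holomorphic map from a
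complex manifold. Assume that the fiber $M=X_0$ is smooth or, more
generally, that it is reduced, has canonical singularities and is a rational
homology manifold. If $M$ is tame and $K_M$ is not nef, then for all small
$t$ the fiber $X_t$ contains a curve of negative canonical degree.
\end{theorem}

For example, $M$ may have ordinary double points when $n$ is even. For every
odd $n\ge3$ the conclusion fails for a projective $M$ with ordinary double
points (Example~\ref{ex:node}), so the homological hypothesis cannot be
omitted.

We do not settle the conjecture of Li--Rao--Wang for fibers that are not
tame. Our proofs use the recent preprints of Hacon--Xie \cite{HX26} and
Landi \cite{Lan26}. The deduction of Theorem~\ref{thm:main} from
Theorem~\ref{thm:local} also uses the existence of good minimal models
\cite{HW26}. These results are stated in Section~\ref{sec:preliminaries}.

\medskip
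\noindent\textbf{Ideas of the proof of Theorem~\ref{thm:local}.}
Wi\'sniewski's method, which is followed in \cite{LLR26}, opposes a
Lefschetz bound to the dimension of a compact family of minimal rational
curves. On a non-K\"ahler manifold an effective one-cycle can be homologous
to zero. Minimality of the degree then no longer prevents a curve from
breaking. We keep the comparison of two bounds, but we obtain both by other
means. Contractions of $M$ are extended to contractions $h\colon X\to Z$ by
a theorem of Koll\'ar--Mori, as is done for instance in \cite{HL26}. For a
subvariety $T\subset Z$ over which the general fiber of $h$ has dimension
$r$, put $\delta(T)=\dim T+2r$.

\medskip
\noindent\textbf{(1) A Lefschetz bound without a K\"ahler class.}
Nearby cycles preserve the perverse support condition. It follows that every
$T\subset Z_0$ lies in a subvariety $\Sigma\not\subset Z_0$ with
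$\delta(\Sigma)\ge\delta(T)+1$.

\medskip
\noindent\textbf{(2) Discrepancies in place of bend-and-break.}
We compare $X$ with its relative canonical model $Y$, which exists even if
$h$ is not projective. The loci modified on the two sides cannot both be
small, as in \cite[Lemma~5-1-17]{KMM87}. Discrepancies increase from $X$ to
$Y$, so a bound on minimal log discrepancies makes the locus in $Y$ the
smaller one. For flips this idea is due to Shokurov \cite{Sho02}. Here it
gives an Ionescu--Wi\'sniewski inequality for arbitrary modifications, which
handles condition~(S).

\medskip
\noindent\textbf{(3) Crepant fibers and semicontinuity.}
Under condition~(N), the relevant contraction may have large crepant fibers
on every $X_t$, and need not be semismall. These fibers lower the minimal
log discrepancies along the transform of $\Sigma$ in $Y$. Lower
semicontinuity carries this gain to the part of $Y$ over $T$. If a component
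$T$ of the image of the negative contracted curves were contained in $Z_0$,
we would obtain
\[
 \delta(T)+1\le\delta(\Sigma)\le\delta(T).
\]

\medskip
\noindent\emph{Organization.}
Section~\ref{sec:preliminaries} collects the external results and describes
the relative canonical model. The Lefschetz bound is proved in
Section~\ref{sec:lefschetz}, and the opposite estimates in
Section~\ref{sec:estimates}. Section~\ref{sec:deformation} combines them,
and Section~\ref{sec:proof} proves the statements above.
Appendix~\ref{app:lsc} transfers Landi's theorem to complex spaces.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Contractions and positivity}
A line bundle on a compact complex space is \emph{nef} if, for a fixed
Hermitian form $\omega$ and every $\varepsilon>0$, it has a smooth metric
with curvature at least $-\varepsilon\omega$. Nefness is preserved by
pullback and implies nonnegative degree on curves. Curves are always
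compact. A \emph{subvariety} is an irreducible closed analytic subset, and a
\emph{general} point of it is one outside a countable union of proper
analytic subsets.

A \emph{contraction} is a proper surjective map $h\colon X\to Z$ of normal
irreducible complex spaces with $h_*\OO_X=\OO_Z$. For a subvariety
$T\subset Z$ we set
\begin{equation}\label{eq:delta}
 r(T)=\min_{z\in T}\dim h^{-1}(z),\qquad \delta(T)=\dim T+2r(T).
\end{equation}
The minimum is attained on a dense Zariski open subset of $T$, so these numbers do not change if $T$ is replaced
by a local branch. A subvariety of $X$ that maps onto $T$ has dimension at
most $\dim T+r(T)$. The map $h$ is semismall exactly when
$\delta(T)\le\dim X$ for all $T$. If $X$ is smooth, put
\[
 \Neg(h)=\{z\in Z: h^{-1}(z)\text{ contains a curve }C
 \text{ with }K_X\cdot C<0\}.
\]

We use two standard facts about a proper bimeromorphic map $q\colon W\to Y$
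of normal spaces. By Hironaka's Chow lemma \cite{Hir75}, over a relatively
compact open subset of $Y$ it is dominated by a projective resolution of
$Y$. By the negativity lemma \cite[Lemma~1.3]{Wan21}, a $\Q$-Cartier divisor
$D$ on $W$ is effective if $-D$ is $q$-nef and $q_*D\ge0$.

\subsection{Minimal log discrepancies}
Let $Y$ have dimension $N$ and canonical singularities. Let $q\colon W\to Y$
be a resolution such that $K_{W/Y}=\sum k_iE_i$ has simple normal crossing
support. For a subvariety $C\subset W$, let $\ord_C$ denote the multiplicity
at a general point of $C$, so that $\ord_CK_{W/Y}=\sum_{E_i\supset C}k_i$.
Among the divisors with center $C$, the one obtained by blowing up $C$ has
the least log discrepancy over $Y$, namely
$\operatorname{codim}C+\ord_CK_{W/Y}$. Hence the minimal log discrepancy at
a point $y\in Y$ is given by
\begin{equation}\label{eq:mld}
 N-\mld_y(Y)=\max_{C\subset q^{-1}(y)}\bigl(\dim C-\ord_CK_{W/Y}\bigr).
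\end{equation}

\begin{theorem}[Landi, canonical case {\cite[Theorem~1.1]{Lan26}}]
\label{ext:landi}
On a complex algebraic variety $Y$ with canonical singularities, the function
$y\mapsto\mld_y(Y)$ on closed points is lower semicontinuous.
\end{theorem}

We need the analytic version, which is deduced in Appendix~\ref{app:lsc}.

\begin{proposition}\label{prop:lsc}
Let $Y$ be a complex space of dimension $N$ with canonical singularities.
For every $a$, the set $\{y\in Y:\mld_y(Y)\le a\}$ is closed. In particular,
since smooth points are dense, $\mld_y(Y)\le N$ for all $y$.
\end{proposition}

\subsection{External contraction and extension theorems}

\begin{theorem}[Fujino, Nakayama]\label{ext:mmp}
Let $h\colon W\to Z$ be a projective bimeromorphic contraction, with $W$
smooth.
\begin{enumerate}
\item[(a)] The algebra $\bigoplus_m h_*\OO_W(mK_W)$ is locally finitely
generated. Its relative $\operatorname{Proj}$ is the relative canonical model
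$Y\to Z$. The space $Y$ has canonical singularities, and $K_Y$ is ample
over $Z$.
\item[(b)] Let $z\in\Neg(h)$. Over a neighborhood of $z$, the map $h$
factors through a contraction $h'$ such that $-K_W$ is $h'$-ample and $h'$
contracts a curve in $h^{-1}(z)$.
\end{enumerate}
\end{theorem}

Part (a) follows from \cite[Theorem~1.8]{Fuj22}. Part (b) is the contraction
of an extremal ray; see \cite[Theorem~4.12]{Nak87} or
\cite[Theorem~7.2]{Fuj22}.

\begin{theorem}[Hacon--Xie, canonical case]\label{ext:HX}
Let $V$ be a compact K\"ahler space with canonical singularities, and let
$\eta$ be a K\"ahler class such that $c_1(K_V)+\eta$ is nef. Then this class
is the pullback of a K\"ahler class under a contraction $\rho\colon V\to V'$
for which $-K_V$ is $\rho$-ample.
\end{theorem}

This is \cite[Theorem~1.4]{HX26}, together with the remark that follows it,
for the generalized pair with zero boundary and nef part $\eta$.

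\begin{theorem}[Koll\'ar--Mori]\label{ext:KM}
Let $Y\to\Delta$ be proper and flat, with $Y$ and $Y_0$ normal and
connected. Let $h_0\colon Y_0\to Z_0$ be a contraction with
$R^ih_{0*}\OO_{Y_0}=0$ for $i>0$. After shrinking $\Delta$, the map $h_0$ is
the central fiber of a contraction $h\colon Y\to Z$ over $\Delta$ with
$R^ih_*\OO_Y=0$ for $i>0$.
\end{theorem}

The extension, with $Z$ flat over $\Delta$, is
\cite[Proposition~11.4]{KM92}. The assertions about $h_*\OO_Y$ and
$R^ih_*\OO_Y$ follow from the sequence
$0\to\OO_Y\xrightarrow{t}\OO_Y\to\OO_{Y_0}\to0$ and Nakayama's lemma. If
$h_0$ is bimeromorphic, then some fiber of $h$ is a point, so $h$ is
bimeromorphic too.

\begin{theorem}[Hacon--Wang {\cite[Corollary~1.2]{HW26}}]\label{ext:HW}
A compact K\"ahler manifold with pseudoeffective canonical bundle has a good
minimal model. In particular, it is bimeromorphic to a compact space with
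canonical singularities and semiample canonical divisor.
\end{theorem}

The semiampleness in this statement comes from the K\"ahler abundance
theorem quoted in \cite{HW26}.

\begin{theorem}[Levine {\cite[Corollary~1.10]{Lev83}}]\label{ext:levine}
Let $X\to\Delta$ be smooth and proper, with $X_0$ in class $\mathcal C$. If
a general section of $mK_{X_0}$ is nonzero and has smooth, possibly empty,
divisor, then $h^0(X_t,mK_{X_t})$ is constant near $t=0$.
\end{theorem}

\subsection{The canonical model of a non-projective contraction}
\label{sec:model}
Let $h\colon X\to Z$ be a bimeromorphic contraction from a manifold. Locally
on $Z$ it is dominated by a projective resolution of $Z$, which has the same
pluricanonical algebra. Theorem~\ref{ext:mmp}(a) therefore provides a
relative canonical model $Y\to Z$ of $X$.

Work over a small open subset of $Z$. Choose a sufficiently divisible $m$ and
generators $s_0,\dots,s_l$ of $h_*\OO_X(mK_X)$. They correspond to sections
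$s_0^+,\dots,s_l^+$ which generate the line bundle $mK_Y$. Let $B\subset X$
be the common zero set of the $s_i$. These sections define a holomorphic map
$g\colon X\setminus B\to Y$.

Let $p\colon W\to X$ and $q\colon W\to Y$ form a common resolution,
projective over $Z$, such that $K_{W/Y}$ has simple normal crossing support.
The sections $p^*s_i$ and $q^*s_i^+$ differ by a common factor, whose divisor
we write as $mG$. Then
\begin{equation}\label{eq:G}
 K_{W/Y}=K_{W/X}+G,\qquad G\ge0,\qquad \Supp G=p^{-1}(B).
\end{equation}
Equivalently, $p^*K_X=q^*K_Y+G$. Since $0\le G\le K_{W/Y}$, the divisor $G$
is $q$-exceptional. On the graph $\Gamma\subset X\times_ZY$, which is the
image of $W$, we have
\begin{equation}\label{eq:graph}
 s_is_j^+=s_js_i^+ .
\end{equation}
Thus, where $s_j^+\ne0$, the inverse image of $B$ in $\Gamma$ is the zero
set of the single section $s_j$.

\begin{lemma}\label{lem:neg}
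We have $\Neg(h)=h(B)$. In particular, $\Neg(h)$ is a closed analytic subset
of $Z$.
\end{lemma}

\begin{proof}
A contracted curve of negative degree lies in $B$. Conversely, let
$z\notin\Neg(h)$, and let $y\in Y$ lie over $z$. Then $G$ is nef on the
projective fiber $q^{-1}(y)$. As $q$ is projective and bimeromorphic, near
this fiber there is an effective divisor $A$ such that $-A$ is $q$-ample.
For rational $\varepsilon>0$, the divisor $G-\varepsilon A$ is $q$-ample
over a neighborhood of $y$. The negativity lemma gives $G\le\varepsilon A$
there. Since $\varepsilon$ is arbitrary, no component of $G$ meets
$q^{-1}(y)$. By \eqref{eq:G}, $z\notin h(B)$.
\end{proof}

For a nonconstant holomorphic function $t$ on $Z$, we write $Z_0$, $X_0$ and
$Y_0$ for the divisors defined by $t$ on $Z$, $X$ and $Y$.

\begin{lemma}\label{lem:crepant}
If $\Neg(h)=\varnothing$, then $g\colon X\to Y$ is a contraction and
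$K_X=g^*K_Y$. If moreover $X_0$ is normal with canonical singularities, then
so is $Y_0$, and $X_0\to Y_0$ is bimeromorphic and crepant.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:neg}, $B$ is empty and $G=0$. Canonical singularities are
rational, so $R^1g_*\OO_X=0$. Hence $\OO_{Y_0}=g_*\OO_{X_0}$. It follows
that $Y_0$ is normal and that $X_0\to Y_0$ is bimeromorphic. Adjunction for
the Cartier divisors $X_0$ and $Y_0$ gives $K_{X_0}=g^*K_{Y_0}$. Thus $Y_0$
has canonical singularities.
\end{proof}

\section{Nearby cycles and a Lefschetz bound}\label{sec:lefschetz}

In this section $h\colon X\to Z$ is a contraction from a manifold, and $t$
is a nonconstant holomorphic function on $Z$. We assume that $X_0$ is a
rational homology manifold. Write $\psi$ for the nearby cycle functor of
$t$, on $X$ or on $Z$.

\begin{lemma}\label{lem:summand}
The complex $Rh_*\Q_{X_0}$ is a direct summand of $\psi Rh_*\Q_X$.
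\end{lemma}

\begin{proof}
Let $U\subset X$ be a small ball centered at a point of $X_0$. By Alexander
duality, $U\setminus X_0$ has the rational cohomology of a circle. In the
Wang sequence of the Milnor fibration, this cohomology is accounted for by
the invariants and coinvariants of $H^0$ of the Milnor fiber. Hence $1$ is
not an eigenvalue of the monodromy in positive degrees. In degree zero, the
generalized eigenspace for $1$ consists of the constants. So $\Q_{X_0}$ is
the unipotent summand of $\psi\Q_X$. Finally, $\psi$ commutes with the
proper direct image $Rh_*$.
\end{proof}

The next statement replaces the use of hard Lefschetz in \cite{Wi91} and
\cite[Section~3]{LLR26}.

\begin{proposition}\label{prop:lefschetz}
Every subvariety $T\subset Z_0$ is contained in a subvariety
$\Sigma\subset Z$ such that $\Sigma\not\subset Z_0$ and
\begin{equation}\label{eq:lefschetz}
 \delta(\Sigma)\ge\delta(T)+1 .
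\end{equation}
\end{proposition}

\begin{proof}
The sets $Z^k=\{z:\dim h^{-1}(z)\ge k\}$, $k\ge0$, are analytic. Consider
their irreducible components that are not contained in $Z_0$. Remove from
$Z$ those which do not contain $T$. The resulting open set $Z^\circ$ meets
$T$. The remaining components are finite in number and include $Z$. Let
$\Sigma$ be one of them for which $a=\delta(\Sigma)$ is largest.

By proper base change, $R^ih_*\Q_X$ is supported in $Z^{\lceil i/2\rceil}$.
Hence, on $Z^\circ\setminus Z_0$,
\[
 \dim\Supp R^ih_*\Q_X\le a-i\qquad\text{for all }i.
\]
In other words, $Rh_*\Q_X$ lies in perverse degrees at most $a$ there. The
functor $\psi[-1]$ is exact for the perverse $t$-structure
\cite[\S10.3]{KS90}. Therefore, on $Z^\circ\cap Z_0$,
\[
 \dim\Supp\mathcal H^i(\psi Rh_*\Q_X)\le a-1-i .
\]
By Lemma~\ref{lem:summand}, the same bound holds for $R^ih_*\Q_{X_0}$. The
general fiber over $T$ is compact of dimension $r(T)$, so it has nonzero
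cohomology in degree $2r(T)$. Thus $\dim T\le a-1-2r(T)$.
\end{proof}

\section{Dimension estimates for non-projective contractions}
\label{sec:estimates}

Throughout this section $h\colon X\to Z$ is a bimeromorphic contraction from
a manifold of dimension $N$. No map to the disc is involved. The statements
are local on $Z$, so we shrink $Z$ and use the notation of
Section~\ref{sec:model}.

\begin{lemma}\label{lem:lift}
Let $S\subset Y$ be a subvariety, and let $c\ge0$ be an integer such that
$\mld_y(Y)\le N-c$ for all $y\in S$. Then there is a subvariety
$C\subset W$ with $q(C)=S$ and
\begin{equation}\label{eq:lift}
 \dim p(C)\ge\dim S+c .
\end{equation}
The inequality is strict if $p(C)\subset B$.
\end{lemma}

\begin{proof}
Write $K_{W/Y}=\sum k_iE_i$ and $E_I=\bigcap_{i\in I}E_i$, with
$E_\varnothing=W$. Choose a general point $y\in S$. Then every irreducible
component of any $q^{-1}(S)\cap E_I$ that meets $q^{-1}(y)$ maps onto $S$,
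and its fiber over $y$ has the generic dimension.

By \eqref{eq:mld} there is a subvariety $C_y\subset q^{-1}(y)$ with
$\dim C_y-\sum_{i\in I}k_i\ge c$, where $I=\{i:E_i\supset C_y\}$. Let $C$ be
a component of $q^{-1}(S)\cap E_I$ containing $C_y$. Then $q(C)=S$, and the
$E_i$ containing $C$ are exactly those with $i\in I$. So
\[
 \dim C-\ord_CK_{W/Y}\ge\dim S+c .
\]

At a general point of $C$, the kernel of $dp$ has dimension at least
$\dim C-\dim p(C)$. The Jacobian determinant of $p$ vanishes there to at
least this order. As $X$ is smooth, its divisor is $K_{W/X}$. Using
\eqref{eq:G}, we obtain
\[
 \dim p(C)\ge\dim C-\ord_CK_{W/X}\ge\dim S+c+\ord_CG .
\]
The last term is nonnegative, and it is positive if $p(C)\subset B$.
\end{proof}

\begin{proposition}[Ionescu--Wi\'sniewski inequality for modifications]
\label{prop:IW}
If $\Neg(h)$ is nonempty, then some open subset of $Z$ contains a subvariety
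$T\subset\Neg(h)$ with $\delta(T)\ge N$.
\end{proposition}

\begin{proof}
We work near a point of $\Neg(h)$, so $B\ne\varnothing$. Let $E$ be an
irreducible component of the inverse image of $B$ in $\Gamma$. By
\eqref{eq:graph}, $\dim E=N-1$. Let $S\subset Y$ and $T\subset Z$ be the
images of $E$, and put $e=\dim T$ and $r=r(T)$. Lemma~\ref{lem:neg} gives
$T\subset\Neg(h)$. The fiber of $E$ over a general $z\in T$ is contained in
$h^{-1}(z)\times S_z$. Hence
\begin{equation}\label{eq:product}
 N-1-e\le r+(\dim S-e).
\end{equation}
It suffices to prove that $\dim S<e+r$.

Apply Lemma~\ref{lem:lift} with $c=0$, as we may by
Proposition~\ref{prop:lsc}, and put $D=p(C)$. Since $h(D)=T$, we have
$\dim S\le\dim D\le e+r$. Suppose that both inequalities are equalities. The
first equality gives $D\not\subset B$. The second shows that $D$ is an
irreducible component of $h^{-1}(T)$.

The map $g\colon D\setminus B\to S$ has maximal rank at a general point $x$,
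because $q(C)=S$ and $\dim D=\dim S$. Put $y=g(x)$. The fiber $g^{-1}(y)$ is
contained in $h^{-1}(T)$, which coincides with $D$ near $x$. So $x$ is an
isolated point of $g^{-1}(y)$, and $p^{-1}(x)$ is open and closed in
$q^{-1}(y)$. This fiber is connected because $Y$ is normal. Hence
$q^{-1}(y)=p^{-1}(x)$ is disjoint from $p^{-1}(B)$. This is impossible,
since $y$ lies in $S$, the image of $E$.
\end{proof}

When $-K_X$ is relatively semiample, the number $N=\delta(Z)$ can be replaced
by the value of $\delta$ on any subvariety that strictly contains a component
of $\Neg(h)$.

\begin{proposition}\label{prop:maximum}
Assume that $-K_X$ is $h$-semiample. Let $T$ be an irreducible component of
$\Neg(h)$, and let $\Sigma\subset Z$ be a subvariety with
$T\subsetneq\Sigma$. Then
\begin{equation}\label{eq:maximum}
 \delta(\Sigma)\le\delta(T).
\end{equation}
\end{proposition}

\begin{proof}
Put $e=\dim T$, $r=r(T)$ and $c=r(\Sigma)$. Note that
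$\Sigma\not\subset\Neg(h)$. Factor $h$ into contractions
\[
 X\xrightarrow{\ \mu\ }Y^-\xrightarrow{\ \rho\ }Z,\qquad
 \OO_X(-mK_X)=\mu^*A,
\]
where $A$ is $\rho$-ample. The $s_i$ are pullbacks of sections of $A^{-1}$,
which vanish on every positive-dimensional fiber of $\rho$. Near a point
over which $\rho$ is finite, $\rho$ is an isomorphism and $mK_X$ is pulled
back from $Z$. Together with Lemma~\ref{lem:neg}, this shows that
\begin{equation}\label{eq:saturated}
 B=h^{-1}(\Neg(h)).
\end{equation}
It also shows that $Y^-=Z=Y$ over $Z\setminus\Neg(h)$, and that $h$ is
crepant there.

Let $\widehat\Sigma\subset Y^-\times_ZY$ be the closure of
$\Sigma\setminus\Neg(h)$. It is irreducible of dimension $\dim\Sigma$ and
maps onto $\Sigma$. The relations \eqref{eq:graph} hold on $\widehat\Sigma$.
By \eqref{eq:saturated}, the inverse image of $\Neg(h)$ in $\widehat\Sigma$
therefore has pure codimension one. Since $T\subset\Sigma$ is a component of
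$\Neg(h)$, some component $E$ of this inverse image maps onto $T$. Let
$S^-\subset Y^-$ and $S^+\subset Y$ be the images of $E$. Counting dimensions
over a general point of $T$ gives
\begin{equation}\label{eq:two-sides}
 \dim\Sigma-1-e\le(\dim S^--e)+(\dim S^+-e).
\end{equation}

Every point of $S^-$ is a limit of points of $\Sigma\setminus\Neg(h)$. By
upper semicontinuity, the fibers of $\mu$ over $S^-$ have dimension at least
$c$. Hence
\begin{equation}\label{eq:minus}
 \dim S^--e\le r-c .
\end{equation}

Now let $y\in\Sigma\setminus\Neg(h)$, viewed as a point of $Y$. The fiber
$h^{-1}(y)$ has a component of dimension at least $c$. Since $h$ is crepant
over $y$, blowing up this component shows that $\mld_y(Y)\le N-c$. By
Proposition~\ref{prop:lsc}, the same bound holds at every point of $S^+$.
Apply Lemma~\ref{lem:lift} to $S^+$. The resulting subvariety $p(C)$ maps
onto $T$. So it has dimension at most $e+r$, and it lies in $B$ by
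\eqref{eq:saturated}. The strict form of \eqref{eq:lift} gives
\begin{equation}\label{eq:plus}
 \dim S^+-e\le r-c-1 .
\end{equation}
Substituting \eqref{eq:minus} and \eqref{eq:plus} into \eqref{eq:two-sides}
yields $\dim\Sigma+2c\le e+2r$.
\end{proof}

\section{Negative curves in the total space}\label{sec:deformation}

\begin{proposition}\label{prop:horizontal}
Let $h\colon X\to Z$ be a bimeromorphic contraction from a manifold of
dimension $n+1$. Let $t$ be a nonconstant holomorphic function on $Z$ such
that $X_0$ is a rational homology manifold, and let $z\in\Neg(h)\cap Z_0$.
Assume that one of the following holds over a neighborhood of $z$:
\begin{enumerate}
\item[(a)] $-K_X$ is $h$-semiample;
\item[(b)] $h$ is projective;
\item[(c)] $X_0\to Z_0$ is semismall.
\end{enumerate}
Then $t(\Neg(h))$ contains a neighborhood of $0$.
\end{proposition}

\begin{proof}
By the open mapping theorem, it is enough to show that the analytic germ of
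$\Neg(h)$ at $z$ is not contained in $Z_0$. In cases (a) and (c), suppose
that it is, and shrink $Z$ so that $\Neg(h)\subset Z_0$.

In case (a), let $T$ be a component of $\Neg(h)$, and choose $\Sigma$ by
Proposition~\ref{prop:lefschetz}. Then $T\subsetneq\Sigma$, and
Proposition~\ref{prop:maximum} gives the contradiction
\[
 \delta(T)+1\le\delta(\Sigma)\le\delta(T).
\]

In case (c), Proposition~\ref{prop:IW} gives a local subvariety
$T\subset Z_0$ with $\delta(T)\ge n+1$. But $\dim X_0=n$, so semismallness
requires $\delta(T)\le n$.

In case (b), take the contraction $h'$ of Theorem~\ref{ext:mmp}(b). It
satisfies (a) at a point of $\Neg(h')$ lying over $z$, and
$t(\Neg(h'))\subset t(\Neg(h))$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume that $M$ is connected. Let $\pi\colon M\to Z_0$ be as in
Definition~\ref{def:tame}. Both spaces have rational singularities, so
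$R^i\pi_*\OO_M=0$ for $i>0$. By Theorem~\ref{ext:KM}, after shrinking
$\Delta$, the map $\pi$ extends to a bimeromorphic contraction
$h\colon X\to Z$ with $R^ih_*\OO_X=0$ for $i>0$. Since
$K_X|_{X_t}\simeq K_{X_t}$, we have to find a $K_X$-negative curve in every
fiber near $M$.

\smallskip
\emph{Case 1: there is a point $z\in\Neg(h)\cap Z_0$.}
Condition (N) fails at $z$, so (S) or (P) holds there. Under (S) we apply
Proposition~\ref{prop:horizontal}(c).

Assume (P), and let $L$ be a $\pi$-ample line bundle near $F=h^{-1}(z)$. The
exponential sequence and the vanishing of $R^2h_*\OO_X$ show that
\[
 (R^1h_*\OO_X^*)_z\longrightarrow(R^2h_*\Z)_z=H^2(F,\Z)
\]
is surjective. So some line bundle on a neighborhood of $F$ in $X$ has the
same Chern class on $F$ as $L$. Ampleness on the projective space $F$ is a
numerical condition. This bundle is therefore ample on $F$, and hence
$h$-ample near $z$. Now Proposition~\ref{prop:horizontal}(b) applies.

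\smallskip
\emph{Case 2: $\Neg(h)\cap Z_0=\varnothing$.}
The set $\Neg(h)$ is closed, so it is empty after shrinking $\Delta$.
Lemma~\ref{lem:crepant} gives a crepant contraction $g\colon X\to Y$, where
$Y_0$ has canonical singularities and $K_M=g^*K_{Y_0}$. Being projective over
the compact K\"ahler space $Z_0$, the space $Y_0$ is K\"ahler. Its canonical
divisor is not nef, since $K_M$ is not.

Fix a K\"ahler class $\omega$ on $Y_0$ and put
\[
 \tau=\inf\{s\ge0:c_1(K_{Y_0})+s\omega\text{ is K\"ahler}\}.
\]
Then $0<\tau<\infty$, and $c_1(K_{Y_0})+\tau\omega$ is nef but not K\"ahler.
Theorem~\ref{ext:HX} gives a contraction $\rho_0\colon Y_0\to Z_0'$ for which
$-K_{Y_0}$ is relatively ample. It is not an isomorphism, so it contracts a
curve. By relative Kawamata--Viehweg vanishing \cite[Theorem~5.2]{Fuj22},
$R^i\rho_{0*}\OO_{Y_0}=0$ for $i>0$. Theorem~\ref{ext:KM} extends $\rho_0$ to
a contraction $\rho\colon Y\to Z'$. After shrinking $\Delta$ once more,
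$-K_Y$ is $\rho$-ample.

Put $h'=\rho\circ g$. Then $-K_X$ is $h'$-semiample. By the Chow lemma, every
curve in $Y$ is the image of a curve in $X$. Hence $\Neg(h')$ is the set of
points over which $\rho$ has a positive-dimensional fiber, and it meets
$Z_0'$. If $\dim Z'<\dim Y$, this set is all of $Z'$, and we are done.
Otherwise $h'$ is bimeromorphic, and Proposition~\ref{prop:horizontal}(a)
completes the proof.
\end{proof}

\begin{lemma}\label{lem:semiample}
If $M$ is a manifold in class $\mathcal C$ and $K_M$ is nef, then $K_M$ is
semiample.
\end{lemma}

\begin{proof}
A K\"ahler modification of $M$ has pseudoeffective canonical bundle. Let $M'$
be the model given by Theorem~\ref{ext:HW}. On a common resolution
$p\colon W\to M$, $q\colon W\to M'$, put
\[
 D=K_{W/M'}-K_{W/M}=p^*K_M-q^*K_{M'} .
\]
Then $-D$ is $p$-nef and $p_*D\ge0$, while $D$ is $q$-nef and $q_*D\le0$.
The negativity lemma gives $D=0$. So $p^*K_M$ is semiample, and hence so
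is $K_M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:semiample}, some $mK_{X_{t_*}}$ is globally generated. By
Bertini's theorem, Theorem~\ref{ext:levine} and Grauert's base change
theorem, all its sections extend to a neighborhood of $X_{t_*}$. The cokernel
of
\[
 f^*f_*\OO_X(mK_X)\longrightarrow\OO_X(mK_X)
\]
is thus supported on an analytic set disjoint from $X_{t_*}$. The image of
this set is a proper analytic subset of $\Delta$, so it is discrete. Hence
$K_{X_t}$ is nef for all $t$ outside a discrete set.

By Theorem~\ref{thm:local}, a tame fiber with non-nef canonical bundle would
produce an open set of parameters with non-nef canonical bundle. So every
tame fiber has nef canonical bundle. Tame manifolds lie in class
$\mathcal C$, and Lemma~\ref{lem:semiample} gives semiampleness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:factor}]
Replace $Z$ by the Stein factorization of $X\to Z$. We obtain a contraction
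$h\colon X\to Z$, where each $Z_t$ is finite over a compact K\"ahler space.
The points over which $h$ has a positive-dimensional fiber form an analytic
set $Z^1$ that misses $Z_s$. So $h$ is bimeromorphic, and the image of $Z^1$
in $\Delta$ is discrete.

Fix a point of $\Delta$, call it $0$, and shrink the disc so that
$Z^1\subset Z_0$. Every subvariety $\Sigma\not\subset Z_0$ then has
$\delta(\Sigma)=\dim\Sigma\le n+1$. Proposition~\ref{prop:lefschetz} shows
that $X_0\to Z_0$ is semismall. Since $\Neg(h)\subset Z^1\subset Z_0$,
Proposition~\ref{prop:horizontal}(c) forces $\Neg(h)=\varnothing$. By
Lemma~\ref{lem:crepant}, $X_0$ is a crepant resolution of a space $Y_0$ with
canonical singularities. This space is projective over a compact K\"ahler
space, so it is K\"ahler. Thus $X_0$ is tame, and Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{remark}\label{rem:necessary}
Suppose in Theorem~\ref{thm:main} that $K_{X_{t_*}}$ is also big.
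Theorem~\ref{ext:levine} and upper semicontinuity show that every $K_{X_t}$
is big. If $K_{X_t}$ is nef, it is semiample by Lemma~\ref{lem:semiample}.
Then $X_t$ is a crepant resolution of its projective canonical model. So in
such a family $K_{X_t}$ is nef if and only if $X_t$ is tame.
\end{remark}

The following example deforms a flipping contraction to an isomorphism, a
device used by Totaro \cite{Tot12}.

\begin{example}\label{ex:node}
Let $k\ge2$ and $P=\Pp(\OO\oplus\OO(1)^{\oplus k})\to\Pp^k$. Let $H$ be the
tautological bundle, which is globally generated, and let $L$ be the pullback
of $\OO(1)$. Take coordinates $x_0,\dots,x_k$ on $\Pp^k$, and fiber
coordinates $y_0\in H^0(H)$ and $y_1,\dots,y_k\in H^0(H-L)$. The section
$F=\{y_1=\dots=y_k=0\}\simeq\Pp^k$ has normal bundle $\OO(-1)^{\oplus k}$.
Hence $K_P|_F=\OO(-1)$, while $H|_F$ is trivial. The hypersurfaces
\[
 P_t=\{x_1y_1+\dots+x_ky_k=ty_0\}\in|H|
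\]
form a family with smooth total space. For $t\ne0$ we have
$P_t\simeq\Pp^k\times\Pp^{k-1}$ and $H|_{P_t}=\OO(1,1)$. The fiber $P_0$
contains $F$, and its only singularity is an ordinary double point on $F$.

Let $m\ge k+2$, and let $X_t\to P_t$ be the double covers branched along a
fixed general member of $|2mH|$. This member misses $F$. Over a small disc
we obtain a projective family of relative dimension $2k-1$ with smooth total
space, and $K_{X_t}$ is the pullback of $K_P+(m+1)H$. It is ample for
$t\ne0$. The fiber $X_0$ has two ordinary double points, and $K_{X_0}$
restricts to $\OO(-1)$ on each of the two copies of $F$.
\end{example}

\appendix
\section{Semicontinuity of discrepancies on complex spaces}\label{app:lsc}

A non-isolated analytic singularity need not be algebraic. However, the
right-hand side of \eqref{eq:mld} depends only on one fiber of the resolution
and on the divisors that meet it. We realize all nearby fibers at once in a
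resolution of an algebraic variety, possibly of a different dimension.

\begin{proof}[Proof of Proposition~\ref{prop:lsc}]
We prove lower semicontinuity at a point $y\in Y$. We may assume $N\ge2$.

\smallskip
\emph{Step 1: the data over a local ring.}
Choose a finite surjective map of germs $\nu\colon(Y,y)\to(\C^N,0)$ and a
projective log resolution $q\colon W\to Y$. Let $E_i$ be the exceptional
divisors, and write $K_{W/Y}=\sum k_iE_i$. For a suitable $m$, a
trivialization of $mK_Y$ gives an isomorphism
\begin{equation}\label{eq:iso}
 \OO_W(mK_W)\simeq\OO_W\Bigl(\sum mk_iE_i\Bigr).
\end{equation}
The images of the $E_i$ in $\C^N$ have codimension at least two. So there are
coprime nonunits $u,v$ in $R=\C\{x_1,\dots,x_N\}$ that vanish on all $E_i$.

Embed $W$ in $\Pp^l\times(\C^N,0)$, where it has codimension $l$. By relative
GAGA \cite{GR58}, the spaces $W$ and $E_i$ and the isomorphism
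\eqref{eq:iso} come from closed subschemes of $\Pp^l_R$ and line bundles on
them. These subschemes are regular. Hence $W$ is defined Zariski locally by
$l$ equations, and each $E_i$ by one more.

\smallskip
\emph{Step 2: descent to a smooth variety.}
By Popescu's theorem \cite{Pop86}, $R$ is a filtered colimit of smooth
$\C$-algebras. All the data are of finite presentation. Thus there are a
smooth affine variety $\Lambda$, a holomorphic germ
$\sigma\colon(\C^N,0)\to(\Lambda,o)$, and closed subschemes
$\mathcal E_i\subset\mathcal W\subset\Pp^l\times\Lambda$ that pull back to
$E_i\subset W$. We can arrange that $\mathcal W$ is locally defined by $l$
equations and $\mathcal E_i$ by one more. We can also arrange that $u,v$ are
pullbacks of functions $\tilde u,\tilde v$ on $\Lambda$ that vanish on all
$\mathcal E_i$.

At a point of the fiber $\mathcal W_o$, consider the equations of
$\mathcal W$ and of the $\mathcal E_i$ through that point. Their pullbacks to
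$\Pp^l\times\C^N$ have independent differentials, so the equations do as
well. Replace $\Lambda$ by a Zariski neighborhood of $o$. Then $\mathcal W$
is smooth of dimension $\dim\Lambda$, the divisor $\sum\mathcal E_i$ has
simple normal crossings, and $K_\Lambda$ is trivial.

By adjunction in $\Pp^l\times\Lambda$, the bundle $K_{\mathcal W/\Lambda}$
pulls back to $K_W$, and it is compatible with the transition maps of the
colimit. The analogous statement holds for the bundles $\OO(\mathcal E_i)$.
At a later stage of the colimit, \eqref{eq:iso} therefore descends to
\begin{equation}\label{eq:iso-descended}
 mK_{\mathcal W}\sim\sum mk_i\mathcal E_i .
\end{equation}

\smallskip
\emph{Step 3: the algebraic singularity.}
The fiber $\mathcal W_o=q^{-1}(y)$ is connected. So $\mathcal W$ is
irreducible after shrinking $\Lambda$. For general $x$ near $0$, the fiber of
$\mathcal W$ over $\sigma(x)$ is finite and nonempty. Hence
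$\mathcal W\to\Lambda$ is generically finite, and in its Stein factorization
$\mathcal W\to\mathcal Y\to\Lambda$ the first map is birational.

No divisor through $o$ is contained in $\{\tilde u=\tilde v=0\}$, because its
local equation would pull back to a common nonunit factor of $u$ and $v$.
After shrinking $\Lambda$, all $\mathcal E_i$ are therefore exceptional over
$\mathcal Y$. Pushing \eqref{eq:iso-descended} forward gives
$mK_{\mathcal Y}\sim0$. The negativity lemma then gives
$K_{\mathcal W/\mathcal Y}=\sum k_i\mathcal E_i$. In particular,
$\mathcal Y$ has canonical singularities.

\smallskip
\emph{Step 4: comparison.}
For $y'\in Y$ near $y$, the set $q^{-1}(y')$ is a connected component of the
fiber of $\mathcal W$ over $\sigma(\nu(y'))$. It is thus the fiber of
$\mathcal W\to\mathcal Y$ over a point $\iota(y')$. The map $\iota$ is
continuous, because $q$ is proper and surjective. The identification of the
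two fibers matches $E_i$ with $\mathcal E_i$, so \eqref{eq:mld} gives
\[
 N-\mld_{y'}(Y)=\dim\mathcal Y-\mld_{\iota(y')}(\mathcal Y).
\]
The assertion now follows from Theorem~\ref{ext:landi} applied to
$\mathcal Y$.
\end{proof}

\end{document}
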